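# Anti-Concentration of Maxima of Sums without Moment Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the probability that the largest coordinate of a sum of $n$ independent random vectors in $\mathbb R^p$ falls in a short interval. The bound requires no moments and no restrictions on the dependence between coordinates. It equals the Kolmogorov–Rogozin bound for one coordinate times a factor of order $\sqrt{\ln p}$, and this order cannot be improved. It also holds in relative form in the upper tail, and for suprema over infinitely many coordinates. Earlier bounds of this order covered Gaussian vectors, certain sums of random signs, and bounded summands. As an application, we show that for symmetric summands the sign-flip bootstrap, computed from sufficiently accurate estimates of the summands, has vanishing relative error at level $\alpha$ whenever $\ln(p/\alpha)=o(n)$.

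## 1 Introduction

Maxima of sums are the basic statistics of simultaneous inference, and their quantiles also set the penalty levels of many high-dimensional estimators. To work with such a quantile, one must know that a small shift of the threshold causes only a small change in probability. Statements of this kind are called anti-concentration inequalities. In this paper, we determine their sharp form for sums of arbitrary independent random vectors.

Let $X_1,\dots,X_n$ be independent random vectors in $\mathbb R^p$, and let $S_j:=\sum_{i=1}^nX_{ij}$. For a random variable $V$, write
$$Q(V,\epsilon):=\sup_{z\in\mathbb R}\mathrm P(z<V\le z+\epsilon).$$
For a single coordinate, the inequality of Kolmogorov (1958) and Rogozin (1961), in the form due to Esseen (1968), states that
$$Q(S_j,\epsilon)\le\frac{C}{\sqrt{D_j(\epsilon)}},\qquad D_j(\epsilon):=\sum_{i=1}^n\mathrm E\Big[\frac{(X_{ij}-X_{ij}')^2}{\epsilon^2}\wedge1\Big],\tag{1.1}$$
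where $X_i'$ is an independent copy of $X_i$. This holds for all distributions. Combining (1.1) with the union bound gives a result for the maximum, but at the cost of a factor $p$. For Gaussian vectors, the inequality of Nazarov (2003) reduces the cost to $\sqrt{\ln p}$.

We show that the cost is $\sqrt{\ln p}$ for all distributions. Specifically, for every $y\in\mathbb R^p$ and $\epsilon>0$,
$$Q\Big(\max_{j\le p}(S_j-y_j),\,\epsilon\Big)\le C\sqrt{\frac{\ln(ep)}{\min_{j\le p}D_j(\epsilon)}}.\tag{1.2}$$
The right-hand side depends only on the one-dimensional marginals of the summands. We also strengthen (1.2) in two directions. At a threshold that is exceeded with probability $\alpha$, the factor $\sqrt{\ln(ep)}$ improves to $\alpha\sqrt{\ln(ep/\alpha)}$. For infinitely many coordinates, the dimension is replaced by the expected supremum of a censored process, which is always finite.

To prove these results, we resample one observation and compare the maximizing coordinates before and after the change. The new maximizer must gain at least as much from the change as the old one. This ordering is preserved when both gains are passed through an increasing function, and in particular when they are censored. We can therefore censor the increments in the proof while leaving the statistic itself intact.

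The usual approach for non-Gaussian sums is to transfer a Gaussian inequality by a comparison theorem; see Chernozhukov, Chetverikov and Kato (2015, 2017), Deng and Zhang (2020), and, for recent rates, Lopes and Masini (2026). This approach inherits the limits of the comparison. Gaussian approximation of the maximum can fail once $\ln^3p$ is of order $n$ (Fang and Koike, 2021). If only finitely many marginal moments exist, it can fail for $p$ polynomial in $n$ (Kock and Preinerstorfer, 2024).

Two direct results are closest to ours. O'Donnell, Servedio and Tan (2022), building on Kane (2014), obtain the order $\sqrt{\ln p/n}$ for sums of random signs with coefficients of magnitude at least one. Chernozhukov, Chetverikov, Kato and Koike (2026, Lemmas 1 and C.1) treat bounded summands. They use convexity along the edges of the discrete cube to bound the probability of a short interval in terms of the expected maximum. The idea of controlling boundary probabilities through changes in one observation comes from these papers. The use of a ramp as a test function comes from the concentration approach to Stein's method (Chen and Shao, 2001). Our addition is the censoring step. It removes all conditions on the size of the summands, including finiteness of the expected maximum, and it leads to the relative bound in the tail.

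Multivariate versions of (1.1), such as that of Kanter (1976), address a different question. They bound the probability of a translate of a convex set, whereas (1.2) concerns a thin layer at the boundary of a set whose probability may be large. The sum structure is essential for (1.2). For a single vector with given marginals and an arbitrary copula, Cattaneo, Masini and Underwood (2025) show that the dependence on $p$ can be much worse than in the Gaussian case.

Section 2 introduces four examples. Section 3 gives bounds for general suprema. Section 4 derives (1.2) and shows that it is sharp. Section 5 treats the bootstrap. Proofs are in Appendix A, and the results we use from the literature are stated in Appendix B.

### Notation

We write $a\wedge b$ and $a\vee b$ for the minimum and maximum, and $a_+:=a\vee0$. The censoring function is $\psi(u):=(-1)\vee(u\wedge1)$. The sequence $(X_i')_{i\le n}$ is an independent copy of $(X_i)_{i\le n}$. The letter $C$ denotes a universal constant whose value may change between occurrences. Expressions of the form $\alpha\sqrt{\ln(a/\alpha)}$ are zero at $\alpha=0$.

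## 2 Examples

In each of the following examples, the statistic is a supremum of sums whose summands need not be bounded.

**Example 1 (Scores).** Let $X_i=U_iV_i$, where $U_i$ is a regression error and $V_i\in\mathbb R^p$ is a vector of regressors. Quantiles of $\|\sum_iX_i\|_\infty$ serve as critical values for joint tests and as penalty levels for $\ell_1$-penalized estimators. This norm is a maximum over the $2p$ coordinates of $\sum_i(X_i,-X_i)$. ∎

**Example 2 (Polytopes on the Cube).** Let $A$ be a $p\times n$ matrix, let $u$ be uniform on $\{-1,1\}^n$, and set $X_{ij}=A_{ji}u_i$. Anti-concentration bounds the fraction of the cube that lies near the boundary of the polytope $\{x:Ax\le y\}$. ∎

**Example 3 (Convex Functions).** Let $V_1,\dots,V_n$ be i.i.d. in $\mathbb R^d$. Any norm of $\sum_iV_i$, and more generally any finite convex function of it, has the form $\sup_{t\in T}(\sum_it^\top V_i-y_t)$ for a countable set $T\subset\mathbb R^d$. For Cauchy-type data, both the number of coordinates and the expected supremum may be infinite. ∎

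**Example 4 (Ground State Energy).** Let $(J_{kl})_{1\le k<l\le N}$ be i.i.d. and non-constant. The ground state energy of the Sherrington–Kirkpatrick model is
$$H_N:=N^{-1/2}\max_{\sigma\in\{-1,1\}^N}\sum_{k<l}J_{kl}\sigma_k\sigma_l.$$
Here $n=\binom N2$ and $p=2^N$, so $\ln^3p$ is much larger than $n$. For Gaussian couplings, Chatterjee (2019) showed that the fluctuations of $H_N$ are at least of order one. ∎

## 3 Non-Asymptotic Bounds for Suprema

In this section, we allow a non-empty countable index set $T$. Fix thresholds $y_t\in\mathbb R$ and widths $\epsilon_t>0$ for $t\in T$.

**Assumption 3.1 (Independence).** The random elements $X_i=(X_{it})_{t\in T}$ of $\mathbb R^T$, $i\le n$, are independent.

The summands need not be identically distributed. With $S_t:=\sum_iX_{it}$, define
$$Z:=\sup_{t\in T}\frac{S_t-y_t}{\epsilon_t}\in(-\infty,\infty].$$
The event $\{0<Z\le1\}$ says that some coordinate exceeds its threshold, but none does so by more than its width. Also define
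$$\xi_{it}:=\frac{X_{it}-X'_{it}}{\epsilon_t},\qquad D_t:=\sum_{i=1}^n\mathrm E[\psi(\xi_{it})^2],\qquad M:=\sup_{t\in T}\Big(\sum_{i=1}^n\psi(\xi_{it})\Big)_+,$$
and let $\underline D:=\inf_tD_t$ and $\overline D:=\sup_tD_t$. Both $\overline D$ and $M$ are at most $n$.

**Assumption 3.2 (Non-Degeneracy).** We have $\underline D>0$.

Some such condition is needed, since a constant coordinate can create an atom of any size. Our first theorem underlies all the others.

**Theorem 3.1 (Anti-Concentration via Censored Increments).** *Let Assumptions 3.1 and 3.2 hold. Then*
$$\mathrm P(0<Z\le1)\le\frac{32}{\underline D}\,\mathrm E\big[M\,\mathbf 1\{Z>-1\}\big]\le\frac{32\,\mathrm E[M]}{\underline D}.$$

The indicator in the middle term allows us to turn this into a bound on relative changes of tail probabilities.

**Theorem 3.2 (Relative Anti-Concentration).** *Let Assumptions 3.1 and 3.2 hold, and let $\alpha:=\mathrm P(Z>0)$. Then*
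$$\mathrm P(0<Z\le1)\le768\,\alpha\,\frac{\mathrm E[M]+\sqrt{\overline D\ln(e/\alpha)}}{\underline D}.$$

**Remark 3.1 (Censoring and Truncation).** Truncating the data does not reduce these theorems to the bounded case. Suppose the $X_{ij}$ are i.i.d. with upper tail of order $x^{-r}$. The largest entry is then of order $(np)^{1/r}$, and it determines the maximum once $p$ is a large power of $n$. Truncating that entry changes the statistic. In Theorem 3.1, censoring enters only the bound. ∎

**Remark 3.2 (Nonlinear Statistics).** Inequality (A.2) in the proof does not use additivity. It holds for any finite family of statistics $S_t(X_1,\dots,X_n)$, with $\epsilon_t\xi_{it}$ defined as the decrease in $S_t$ when $X_i$ is replaced by $X_i'$. ∎

## 4 Maxima in High Dimensions

We now take $T=\{1,\dots,p\}$. Section 4.1 gives the upper bound and Section 4.2 a matching lower bound.

### 4.1 A Kolmogorov–Rogozin Inequality

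Let $D(\epsilon):=\min_{j\le p}D_j(\epsilon)$, with $D_j(\epsilon)$ as in (1.1).

**Theorem 4.1 (Kolmogorov–Rogozin Inequality for Maxima).** *Let Assumption 3.1 hold, let $y\in\mathbb R^p$, and let $\epsilon>0$ satisfy $D(\epsilon)>0$. With $\alpha:=\mathrm P(\max_j(S_j-y_j)>0)$,*
$$\mathrm P\Big(0<\max_{j\le p}(S_j-y_j)\le\epsilon\Big)\le C\alpha\sqrt{\frac{\ln(ep/\alpha)}{D(\epsilon)}}.\tag{4.1}$$
*In particular, (1.2) holds.*

The next corollary restates the result on the usual scale. Its first part is free of moment conditions. Its second part uses only marginal third moments.

**Corollary 4.1 (Nazarov's Inequality for Sums).** *Let Assumption 3.1 hold and let $\epsilon>0$.*

1. *If $\mathrm E[(X_{ij}-X_{ij}')^2\wedge1]\ge c>0$ for all $i$ and $j$, then*
$$Q\Big(n^{-1/2}\max_{j\le p}(S_j-y_j),\,\epsilon\Big)\le C\big(\epsilon+n^{-1/2}\big)\sqrt{\ln(ep)/c}.$$

2. *Let $T$ be countable. Suppose that for some $\sigma,b\in(0,\infty)$ and all $t\in T$ we have $\sigma^2\le\operatorname{var}(S_t)<\infty$ and $\sum_i\mathrm E|X_{it}-\mathrm EX_{it}|^3\le b\operatorname{var}(S_t)$. Then*
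$$Q\Big(\sup_{t\in T}(S_t-y_t),\,\epsilon\Big)\le C\,\frac{\epsilon+b}{\sigma}\Big(\sqrt{\ln(e|T|)}\wedge\frac{\mathrm E\sup_t|S_t-\mathrm ES_t|}{\sigma}\Big).$$

**Remark 4.1 (Classical Cases).** For $p=1$, Theorem 4.1 gives (1.1). Since $\mathrm P(|X_{ij}-X'_{ij}|<\epsilon/2)\le Q(X_{ij},\epsilon)$, one may replace $D_j(\epsilon)$ by the lower bound $\frac14\sum_i(1-Q(X_{ij},\epsilon))$, as in Rogozin's formulation. Writing a Gaussian vector as a sum of $n$ i.i.d. pieces and letting $n\to\infty$ gives Nazarov's inequality up to the constant. For bounded summands, a bound in terms of the expected maximum as in part 2 is due to Chernozhukov et al. (2026). ∎

**Example 2 (Continued).** Here $D_j(2)=\frac12\sum_i(A_{ji}^2\wedge1)$. For every matrix $A$ without zero rows,
$$\mathrm P\Big(0<\max_j\,(Au-y)_j\le2\Big)\le C\sqrt{\frac{\ln(ep)}{\min_j\sum_i(A_{ji}^2\wedge1)}}.$$
When all $|A_{ji}|\ge1$, this is the bound of O'Donnell, Servedio and Tan (2022). In general, each row may mix coefficients of all magnitudes. ∎

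**Example 3 (Continued).** Suppose $\mathrm E[(t^\top(V_1-V_2))^2\wedge1]\ge c$ for all $t\in T$. Theorem B.3 gives $\mathrm E[M]\le C\sqrt{dn}$ for unit widths. By Theorem 3.1, the convex function falls in any interval $(z,z+1]$ with probability at most $Cc^{-1}\sqrt{d/n}$. ∎

**Example 4 (Continued).** Let $c:=\mathrm E[(J_{12}-J_{12}')^2\wedge1]>0$. Part 1 of Corollary 4.1 gives
$$Q(H_N,\epsilon)\le Cc^{-1/2}(\epsilon+N^{-1/2}).$$
Thus the fluctuations are at least of order one for every non-degenerate law of the couplings. ∎

### 4.2 Sharpness

**Theorem 4.2 (Lower Bound).** *Let $p\ge2$ and let the $X_{ij}$ be i.i.d. uniform on $\{0,1\}$, so that $D(1)=n/2$. Then*
$$Q\Big(\max_{j\le p}S_j,\,1\Big)\ge\frac1{12}\Big(1\wedge\sqrt{\frac{\ln p}{n}}\Big).$$

Hence (1.2) has the right order for all $n$ and $p$. In particular, the condition $\ln p=o(D(\epsilon))$, under which the bound vanishes, cannot be weakened. Sharpness for random signs was already shown by O'Donnell, Servedio and Tan (2022). We include a short proof for completeness.

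**Remark 4.2 (Scope of Sharpness).** The dependence on $\alpha$ in (4.1) is also of the right order. The maximum of $p$ independent standard normal variables has hazard rate of order $\sqrt{\ln(ep/\alpha)}$ at its $(1-\alpha)$-quantile for $\alpha\le1/2$. As with (1.1), sharpness refers to the worst case given $D(\epsilon)$, and particular laws can be more spread out. We have not optimized the constants. ∎

## 5 Bootstrap Inference with Estimated Summands

In Example 1, the summands involve unobserved errors. One therefore computes estimates $\widehat X_i$ from a pilot fit and bootstraps those. We now use Theorem 4.1 to justify this procedure without a central limit theorem.

**Assumption 5.1 (Symmetry).** For each $i$, the vectors $X_i$ and $-X_i$ in $\mathbb R^p$ have the same distribution.

In Example 1, this holds if $U_i$ is symmetric given $V_i$. It also holds for differences within exchangeable pairs.

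The estimates $\widehat X_1,\dots,\widehat X_n$ may depend on the whole sample. Let $e_1,\dots,e_n$ be i.i.d. uniform signs, independent of $(X_i,\widehat X_i)_{i\le n}$. For $\alpha\in(0,1)$, define
$$W:=\Big\|\sum_{i=1}^nX_i\Big\|_\infty,\qquad\widehat q:=(1-\alpha)\text{-quantile of }\Big\|\sum_{i=1}^ne_i\widehat X_i\Big\|_\infty\text{ given }(X_i,\widehat X_i)_{i\le n},$$
and let $L:=\ln(8epn/\alpha)$.

**Theorem 5.1 (Relative Level Error).** *Let Assumptions 3.1 and 5.1 hold. For $\epsilon>0$, set*
$$\Delta:=\min_{j\le p}\sum_{i=1}^n\mathrm E\Big[\frac{X_{ij}^2}{\epsilon^2}\wedge1\Big],\qquad\beta:=\mathrm P\Big(\max_{j\le p}\sum_{i=1}^n(\widehat X_{ij}-X_{ij})^2>\frac{\epsilon^2}{2L}\Big).$$
*There is a universal constant $C$ such that, if $\Delta\ge CL$, then*
$$\big|\mathrm P(W>\widehat q)-\alpha\big|\le C\alpha\sqrt{L/\Delta}+\beta.$$

In the following corollary, $p$, $\alpha$ and the distributions may depend on $n$.

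**Corollary 5.1 (Consistency).** *Let Assumptions 3.1 and 5.1 hold, with $\mathrm E[X_{ij}^2\wedge1]\ge c$ for all $i,j$ and a constant $c>0$. Suppose that $\ln(p/\alpha)=o(n)$ and that, for some $\delta_n\to0$,*
$$\mathrm P\Big(\max_{j\le p}\frac1n\sum_{i=1}^n(\widehat X_{ij}-X_{ij})^2>\frac{\delta_n^2}{L^2}\Big)=o(\alpha).\tag{5.1}$$
*Then $\mathrm P(W>\widehat q)/\alpha\to1$.*

**Remark 5.1 (Comparison with Gaussian Multipliers).** We compare the bootstrap laws based on true and estimated summands as in Belloni et al. (2018) and Chetverikov and Sørensen (2021), who use conditions similar to (5.1). Their results do not need symmetry. They do need moments of $\|X_i\|_\infty$ and a higher power of $\ln p$ to be small relative to $n$, and they control the absolute level error. Condition (5.1) can itself restrict the dimension, depending on the pilot estimator. For sign-flip methods in high dimensions, see also Arlot, Blanchard and Roquain (2010). ∎

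## Appendix A. Proofs

### A.1 Proofs for Section 3

Let $f(u):=(u+1)_+\wedge3$. We use two lemmas, which we prove after the theorems.

**Lemma A.1 (Censored Monotonicity).** *If $a,b,z,z'\in\mathbb R$ satisfy $a\le z'-z\le b$, then*
$$f(z')\psi(b)-f(z)\psi(a)\ge\tfrac34\,\psi(a)^2\,\mathbf 1\{0<z\le1\}.$$

**Lemma A.2 (Conditional Mean).** *Let Assumption 3.1 hold. If $A$ is an event with $\mathrm P(A)\ge\alpha>0$, and $\ell:=\ln(e/\alpha)$, then*
$$\mathrm E[M\mid A]\le2\mathrm E[M]+\sqrt{2\overline D\ell}+4\ell.$$

**Proof of Theorem 3.1.** We take $T$ to be finite in the first two steps.

*Step 1.* Order $T$, and let $\tau$ be the first index at which $Z$ is attained. Let $Z^{(i)}$ and $\tau^{(i)}$ be the same quantities computed with $X_i'$ in place of $X_i$. Then
$$Z^{(i)}=\max_{t\in T}\Big\{\frac{S_t-y_t}{\epsilon_t}-\xi_{it}\Big\}.$$
Set $a_i:=-\xi_{i\tau}$ and $b_i:=-\xi_{i\tau^{(i)}}$. Evaluating each of the two maxima at the maximizer of the other gives
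$$a_i\le Z^{(i)}-Z\le b_i.\tag{A.1}$$

Interchanging $X_i$ and $X_i'$ preserves the joint law of all the variables. It exchanges $(Z,\tau)$ with $(Z^{(i)},\tau^{(i)})$ and reverses the sign of every $\xi_{it}$, $t\in T$. Hence $(Z,a_i)$ and $(Z^{(i)},-b_i)$ have the same distribution. Since $\psi$ is odd,
$$\mathrm E\big[f(Z^{(i)})\psi(b_i)-f(Z)\psi(a_i)\big]=2\,\mathrm E\big[f(Z)\psi(\xi_{i\tau})\big].$$
All variables in this identity are bounded. Apply Lemma A.1 using (A.1), sum over $i$, and use $0\le f(Z)\le3\cdot\mathbf 1\{Z>-1\}$. This gives
$$\frac34\,\mathrm E\Big[\mathbf 1\{0<Z\le1\}\sum_{i=1}^n\psi(\xi_{i\tau})^2\Big]\le2\,\mathrm E\Big[f(Z)\sum_{i=1}^n\psi(\xi_{i\tau})\Big]\le6\,\mathrm E\big[M\mathbf 1\{Z>-1\}\big].\tag{A.2}$$

*Step 2.* For $x\in\mathbb R$, let $h_{it}(x):=\mathrm E[\psi((x-X_{it}')/\epsilon_t)^2]$. Since $|\psi(u-v)|\le|\psi(u)|+|\psi(v)|$, we have for every $x$
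$$\mathrm E[\psi(\xi_{it})^2]\le2\,\mathrm E\Big[\psi\Big(\frac{X_{it}-x}{\epsilon_t}\Big)^2\Big]+2\,\mathrm E\Big[\psi\Big(\frac{X'_{it}-x}{\epsilon_t}\Big)^2\Big]=4h_{it}(x).$$
The pair $(Z,\tau)$ is a function of $X:=(X_1,\dots,X_n)$, which is independent of the copies. Therefore
$$\mathrm E\Big[\sum_{i=1}^n\psi(\xi_{i\tau})^2\,\Big|\,X\Big]=\sum_{i=1}^nh_{i\tau}(X_{i\tau})\ge\frac{D_\tau}4\ge\frac{\underline D}4.$$
Substituting into (A.2) proves the theorem for finite $T$.

*Step 3.* For countable $T$, take finite sets $T_k\uparrow T$ with corresponding maxima $Z_k\uparrow Z$. For every $z$ we have $\mathrm P(Z_k>z)\uparrow\mathrm P(Z>z)$, so $\mathrm P(0<Z_k\le1)\to\mathrm P(0<Z\le1)$. The bound for each $T_k$ is at most the claimed bound for $T$. ∎

**Proof of Theorem 3.2.** We may assume $\alpha>0$. Let $\ell:=\ln(e/\alpha)$ and
$$\kappa:=192\,\frac{\mathrm E[M]+\sqrt{\overline D\ell}}{\underline D}.$$
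The claimed bound is $4\kappa\alpha$. It is trivial if $\kappa>1/4$, so suppose $\kappa\le1/4$. Then $\ell\le\underline D^2/\overline D\le\overline D$, and so $\ell\le\sqrt{\overline D\ell}$. By Lemma A.2, every event $A$ with $\mathrm P(A)\ge\alpha$ satisfies
$$\mathrm E[M\mid A]\le6\Big(\mathrm E[M]+\sqrt{\overline D\ell}\Big).$$

For integers $k$, let $G_k:=\mathrm P(Z>k)$. If $k\le0$, then $G_{k-1}\ge\alpha$. Applying Theorem 3.1 with thresholds $y_t+k\epsilon_t$, which leaves $M$ and $\underline D$ unchanged, gives
$$G_k-G_{k+1}\le\kappa G_{k-1}\qquad\text{for all }k\le0.\tag{A.3}$$

Since $G_k\to1$ as $k\to-\infty$, the inequality $G_{k-1}\le2G_k$ holds for some $k\le0$. Whenever it holds at some $k\le0$, (A.3) gives $G_k-G_{k+1}\le2\kappa G_k\le G_k/2$, so it also holds at $k+1$. By induction, $G_{-1}\le2G_0=2\alpha$. Now (A.3) at $k=0$ gives $G_0-G_1\le2\kappa\alpha$. ∎

**Proof of Lemma A.1.** The function $f$ is non-negative and non-decreasing, and it has slope one on $[-1,2]$. For $z\in(0,1]$ we have $f(z)\ge1$. Let $R:=f(z')\psi(b)-f(z)\psi(a)$. There are three cases.

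If $a\ge0$, then $z'\ge z+\psi(a)$ and $\psi(b)\ge\psi(a)\ge0$. Thus
$$R\ge[f(z+\psi(a))-f(z)]\,\psi(a).$$
The right-hand side is non-negative, and it equals $\psi(a)^2$ when $z\in(0,1]$.

If $a<0\le b$, then $R\ge f(z)|\psi(a)|$. This is non-negative, and it is at least $\psi(a)^2$ when $z\in(0,1]$.

If $b<0$, put $u:=|\psi(a)|$ and $v:=|\psi(b)|$. Then $v\le u\le1$ and $z'\le z-v$, so
$$R=f(z)u-f(z')v\ge f(z)(u-v)+[f(z)-f(z-v)]\,v\ge0.$$
When $z\in(0,1]$, this gives $R\ge(u-v)+v^2\ge u(u-v)+v^2\ge\frac34u^2$. ∎

**Proof of Lemma A.2.** The variables $\psi(\xi_{it})$ are independent across $i$, symmetric, and bounded by one. Adjoining a zero coordinate, we can apply Theorem B.1 to $M$ with $v:=\overline D+2\mathrm E[M]$. Let
$$g(s):=\mathrm E[M]+\sqrt{2vs}+3s,\qquad s\ge0.$$
For $x=\sqrt{2vs}+3s$ we have $x^2\ge s(2v+3x)$. Hence $\mathrm P(M\ge g(s))\le e^{-s}$.

The variable $Y:=g^{-1}(M\vee\mathrm E[M])$ therefore satisfies $\mathrm P(Y>s)\le e^{-s}$, and
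$$\mathrm E[Y\mid A]\le\int_0^\infty\Big(1\wedge\frac{e^{-s}}\alpha\Big)\,ds=\ell.$$
Since $M\le g(Y)$ and $g$ is concave and increasing, Jensen's inequality gives $\mathrm E[M\mid A]\le g(\ell)$. It remains to note that
$$\sqrt{2v\ell}\le\sqrt{2\overline D\ell}+2\sqrt{\mathrm E[M]\ell}\le\sqrt{2\overline D\ell}+\mathrm E[M]+\ell.\qquad∎$$

### A.2 Proofs for Section 4

**Proof of Theorem 4.1.** Write $D:=D(\epsilon)$. The left-hand side of (4.1) is at most $\alpha$, so we may assume $\ln(ep)\le D$.

By dominated convergence, each map $u\mapsto D_j(u)$ is continuous and tends to zero as $u\to\infty$. We can therefore choose $\epsilon_j\ge\epsilon$ with $D_j(\epsilon_j)=D$. Define $Z$ and $M$ with these widths. Then $\underline D=\overline D=D$ and $\mathrm P(Z>0)=\alpha$, and the event in (4.1) is contained in $\{0<Z\le1\}$.

For $\lambda\in(0,1]$, symmetry and the bound $\cosh x\le1+x^2$ on $[-1,1]$ give
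$$\mathrm E\big[e^{\lambda\psi(\xi_{ij})}\big]\le\exp\big(\lambda^2\mathrm E[\psi(\xi_{ij})^2]\big).$$
Hence
$$e^{\lambda\mathrm E[M]}\le\mathrm E[e^{\lambda M}]\le1+pe^{\lambda^2D}\le ep\,e^{\lambda^2D}.$$
Taking $\lambda=\sqrt{\ln(ep)/D}$ yields $\mathrm E[M]\le2\sqrt{D\ln(ep)}$. Theorem 3.2 now gives (4.1).

The function $\alpha\mapsto\alpha\sqrt{\ln(ep/\alpha)}$ is increasing on $[0,1]$. Applying (4.1) with thresholds $y_j+z$ for each $z\in\mathbb R$ gives (1.2). ∎

**Proof of Corollary 4.1.** For part 1, let $u:=1\vee\epsilon\sqrt n$. Since $(x^2/u^2)\wedge1\ge(x^2\wedge1)/u^2$, we have $D(u)\ge cn/u^2$. Apply (1.2) with width $u$.

For part 2, let $u:=\epsilon\vee4b$. For all real $x$ we have $x^2\wedge u^2\ge x^2-|x|^3/(2u)$. Also, $\mathrm E|X_{it}-X_{it}'|^3\le8\,\mathrm E|X_{it}-\mathrm EX_{it}|^3$. Therefore
$$u^2D_t(u)\ge\Big(2-\frac{4b}u\Big)\operatorname{var}(S_t)\ge\sigma^2.$$
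The bound involving $|T|$ follows from (1.2).

For the other bound, use Theorem 3.1 with all widths equal to $u$. The differences $X_i-X_i'$ are independent and symmetric, so multiplying them by independent random signs does not change their joint law. Applying Theorem B.2 conditionally on the differences, first for finite subsets of $T$ and then by monotone convergence, gives
$$u\,\mathrm E[M]\le\mathrm E\sup_t\Big(\sum_i(X_{it}-X'_{it})\Big)_+\le2\,\mathrm E\sup_t|S_t-\mathrm ES_t|.$$
The bound in Theorem 3.1 is thus at most $64u\sigma^{-2}\,\mathrm E\sup_t|S_t-\mathrm ES_t|$, for all thresholds. ∎

**Proof of Theorem 4.2.** Let $G(l):=\mathrm P(S_1\ge l)$ and $h_l:=\mathrm P(S_1=l)/G(l)$ for $0\le l\le n$. The binomial law is log-concave, so $h_l$ is non-decreasing. Let $k$ be the smallest integer with $G(k+1)\le1/(2p)$, and let $l_0:=\lceil n/2\rceil$. Since $G(l_0)\ge1/2$, we have $l_0\le k\le n$. Put $h:=h_k$ and $r:=k-l_0+1$.

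For $k\le l\le n$, the ratio $\mathrm P(S_1=l+1)/\mathrm P(S_1=l)$ is at most $(n-k)/(k+1)$. Hence
$$h\ge\frac{2k+1-n}{k+1}\ge\frac r{2n}.$$
In addition,
$$(1-h)^r\le\prod_{l=l_0}^k(1-h_l)=\frac{G(k+1)}{G(l_0)}\le\frac1p.$$
If $h\le1/2$, the last display gives $2hr\ge\ln p$, and so $h^2\ge(\ln p)/(4n)$. In every case, $h\ge\frac12(1\wedge\sqrt{(\ln p)/n})$.

Finally, $G(k)-G(k+1)=hG(k)\ge h/(2p)$. Thus
$$\mathrm P\Big(\max_jS_j=k\Big)=(1-G(k+1))^p-(1-G(k))^p\ge(1-G(k+1))^p\big(1-e^{-h/2}\big)\ge\frac h6,$$
where we used $(1-G(k+1))^p\ge1/2$ and $1-e^{-h/2}\ge h/3$ for $h\le1$. ∎

### A.3 Proofs for Section 5

**Proof of Theorem 5.1.** Let $C_0$ be the constant in Theorem 4.1, and set $\kappa:=2C_0\sqrt{L/\Delta}$ and $\eta:=\alpha/n$. By taking $C$ large, we may assume $\kappa\le1/4$ and $\Delta\ge8L$. Then $n\ge\Delta\ge8$. Write $\mathrm P_e$ for probability with respect to the signs, and define
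$$G(u):=\mathrm P_e\Big(\Big\|\sum_ie_iX_i\Big\|_\infty>u\Big),\qquad\widehat G(u):=\mathrm P_e\Big(\Big\|\sum_ie_i\widehat X_i\Big\|_\infty>u\Big).$$

*Step 1.* Let $\Omega$ be the event on which
$$\max_j\sum_i(\widehat X_{ij}-X_{ij})^2\le\frac{\epsilon^2}{2L}\qquad\text{and}\qquad\min_j\sum_i\Big(\frac{X_{ij}^2}{\epsilon^2}\wedge1\Big)\ge\frac\Delta2.$$
The multiplicative Chernoff bound and the union bound give $\mathrm P(\Omega^c)\le\beta+pe^{-\Delta/8}\le\beta+\eta$.

*Step 2.* Fix data in $\Omega$. We apply Theorem 4.1 under $\mathrm P_e$ to the vectors $(e_iX_i,-e_iX_i)\in\mathbb R^{2p}$. For these vectors,
$$D(\epsilon)=\min_j\frac12\sum_i\Big(\frac{4X_{ij}^2}{\epsilon^2}\wedge1\Big)\ge\frac\Delta4.$$
It follows that
$$G(u+\epsilon)\ge(1-\kappa)G(u)\qquad\text{whenever }G(u)\ge\alpha/4.\tag{A.4}$$

By Hoeffding's inequality,
$$\mathrm P_e\Big(\Big\|\sum_ie_i(\widehat X_i-X_i)\Big\|_\infty>\epsilon\Big)\le2pe^{-L}\le\eta.$$
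The definition of $\widehat q$ gives $\widehat G(\widehat q)\le\alpha<\widehat G(\widehat q-\epsilon)$. By the triangle inequality,
$$G(\widehat q+\epsilon)\le\alpha+\eta,\qquad G(\widehat q-2\epsilon)\ge\alpha-\eta.$$
Since $(1-\kappa)^2(\alpha-\eta)\ge\alpha/4$, we can apply (A.4) successively at $\widehat q-2\epsilon$, $\widehat q-\epsilon$ and $\widehat q$. On $\Omega$, this yields
$$\alpha_-:=(1-\kappa)^2(\alpha-\eta)\le G(\widehat q)\le\frac{\alpha+\eta}{1-\kappa}=:\alpha_+.\tag{A.5}$$

*Step 3.* The function $G$ is unchanged when the signs of any of the $X_i$ are reversed. By Assumptions 3.1 and 5.1, $(W,G)$ therefore has the same law as $(W^*,G)$, where $W^*:=\|\sum_ie_iX_i\|_\infty$. Given the data, $W^*$ has finite support and survival function $G$. Writing $G(u-)$ for the left limit, we obtain
$$\mathrm P\big(G(W-)\le\alpha_+\big)\le\alpha_+,\qquad\mathrm P\big(G(W)<\alpha_-\big)\ge\alpha_-.$$
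By (A.5), on $\Omega$ the event $W>\widehat q$ implies $G(W-)\le\alpha_+$, and it is implied by $G(W)<\alpha_-$. Hence
$$\alpha_--\beta-\eta\le\mathrm P(W>\widehat q)\le\alpha_++\beta+\eta.$$
The claim follows because $\eta/\alpha=1/n\le\sqrt{L/\Delta}$. ∎

**Proof of Corollary 5.1.** Take $\epsilon:=1\vee\delta_n\sqrt{2n/L}$. Then $\epsilon^2/(2L)\ge n\delta_n^2/L^2$, so $\beta=o(\alpha)$ by (5.1). Also $\Delta\ge cn/\epsilon^2$, which gives
$$\frac L\Delta\le\frac1c\Big(\frac Ln+2\delta_n^2\Big)\to0.$$
Apply Theorem 5.1. ∎

## Appendix B. Tools from the Literature

**Theorem B.1 (Klein and Rio, 2005, Theorem 1.1).** *Let $Y_1,\dots,Y_n$ be independent random elements of $[-1,1]^T$ with centered coordinates, where $T$ is countable. Let $Y:=\sup_t\sum_iY_{it}$ and $v:=\sup_t\sum_i\mathrm E[Y_{it}^2]+2\mathrm E[Y]$. Then for all $x>0$,*
$$\mathrm P(Y\ge\mathrm E[Y]+x)\le\exp\Big(-\frac{x^2}{2v+3x}\Big).$$

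**Theorem B.2 (Contraction; Ledoux and Talagrand, 1991, proof of Theorem 4.12).** *Let $A\subset\mathbb R^n$ be bounded, let $e_1,\dots,e_n$ be i.i.d. uniform signs, and let $\varphi$ be 1-Lipschitz with $\varphi(0)=0$. Then*
$$\mathrm E\sup_{a\in A}\Big(\sum_ie_i\varphi(a_i)\Big)_+\le\mathrm E\sup_{a\in A}\Big(\sum_ie_ia_i\Big)_+.$$

**Theorem B.3 (VC Classes; van der Vaart and Wellner, 1996, Lemmas 2.6.15 and 2.6.18, Theorems 2.6.7 and 2.14.1).** *If $Y_1,\dots,Y_n$ are i.i.d. in $\mathbb R^d$, then*
$$\mathrm E\sup_{t\in\mathbb R^d}\Big|\sum_i\big(\psi(t^\top Y_i)-\mathrm E[\psi(t^\top Y_i)]\big)\Big|\le C\sqrt{dn}.$$

## References

Arlot, S., G. Blanchard and E. Roquain (2010). Some nonasymptotic results on resampling in high dimension, I: Confidence regions. *Annals of Statistics* 38, 51–82.

Belloni, A., V. Chernozhukov, D. Chetverikov, C. Hansen and K. Kato (2018). High-dimensional econometrics and regularized GMM. arXiv:1806.01888.

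Cattaneo, M. D., R. P. Masini and W. G. Underwood (2025). Sharp anti-concentration inequalities for extremum statistics via copulas. arXiv:2502.07699.

Chatterjee, S. (2019). A general method for lower bounds on fluctuations of random variables. *Annals of Probability* 47, 2140–2171.

Chen, L. H. Y. and Q.-M. Shao (2001). A non-uniform Berry–Esseen bound via Stein's method. *Probability Theory and Related Fields* 120, 236–254.

Chernozhukov, V., D. Chetverikov and K. Kato (2015). Comparison and anti-concentration bounds for maxima of Gaussian random vectors. *Probability Theory and Related Fields* 162, 47–70.

Chernozhukov, V., D. Chetverikov and K. Kato (2017). Central limit theorems and bootstrap in high dimensions. *Annals of Probability* 45, 2309–2352.

Chernozhukov, V., D. Chetverikov, K. Kato and Y. Koike (2026). Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions. arXiv:2611.21474.

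Chetverikov, D. and J. R.-V. Sørensen (2021). Selecting penalty parameters of high-dimensional M-estimators using bootstrapping after cross-validation. arXiv:2104.04716.

Deng, H. and C.-H. Zhang (2020). Beyond Gaussian approximation: Bootstrap for maxima of sums of independent random vectors. *Annals of Statistics* 48, 3643–3671.

Esseen, C. G. (1968). On the concentration function of a sum of independent random variables. *Zeitschrift für Wahrscheinlichkeitstheorie und verwandte Gebiete* 9, 290–308.

Fang, X. and Y. Koike (2021). High-dimensional central limit theorems by Stein's method. *Annals of Applied Probability* 31, 1660–1686.

Kane, D. M. (2014). The average sensitivity of an intersection of half spaces. *Research in the Mathematical Sciences* 1, 13.

Kanter, M. (1976). Probability inequalities for convex sets and multidimensional concentration functions. *Journal of Multivariate Analysis* 6, 222–236.

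Klein, T. and E. Rio (2005). Concentration around the mean for maxima of empirical processes. *Annals of Probability* 33, 1060–1077.

Kock, A. B. and D. Preinerstorfer (2024). A remark on moment-dependent phase transitions in high-dimensional Gaussian approximations. *Statistics & Probability Letters* 211.

Kolmogorov, A. N. (1958). Sur les propriétés des fonctions de concentrations de M. P. Lévy. *Annales de l'Institut Henri Poincaré* 16, 27–34.

Ledoux, M. and M. Talagrand (1991). *Probability in Banach Spaces*. Springer.

Lopes, M. E. and R. Masini (2026). High-dimensional Gaussian and bootstrap approximation: Near $1/\sqrt n$ rates with general covariance. arXiv:2611.17923.

Nazarov, F. (2003). On the maximal perimeter of a convex set in $\mathbb R^n$ with respect to a Gaussian measure. In *Geometric Aspects of Functional Analysis*, Lecture Notes in Mathematics 1807, 169–187. Springer.

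O'Donnell, R., R. A. Servedio and L.-Y. Tan (2022). Fooling polytopes. *Journal of the ACM* 69(2). arXiv:1808.04035.

Rogozin, B. A. (1961). An estimate for concentration functions. *Theory of Probability and Its Applications* 6, 94–97.

van der Vaart, A. W. and J. A. Wellner (1996). *Weak Convergence and Empirical Processes*. Springer.
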